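\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_{\mathrm m}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\gp}{{\mathrm{gp}}}
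\newcommand{\ov}{\overline}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Resolution except for a toroidal subset]{Resolution except for a toroidal subset by dilatations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W{\l}odarczyk proved that a variety in characteristic zero can be desingularized functorially without changing a given open toroidal subset $V$. The result is toroidal, it has the same singularities as $V$, and the complement of $V$ has simple normal crossings with the toroidal divisor.

We deduce this theorem directly from the classical functorial Hironaka resolution. Once the closure of a stratum is resolved, a single blow-up, a weighted form of N\'eron's dilatation, extends the toroidal structure along it. The proof uses no logarithmic resolution, no stacks and no subdivisions of cones. It also needs no hypothesis on extending the logarithmic structure of $V$. Consequently every strict toroidal embedding in characteristic zero has an equisingular toroidal compactification.
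\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the theorems of Nagata \cite{Nagata} and Hironaka \cite{Hironaka}, a smooth variety in characteristic zero is the complement of a simple normal crossing (SNC) divisor in a complete smooth variety. For a variety with mild singularities one would like a compactification whose singularities are no worse. This calls for a resolution which leaves a prescribed open subset untouched and creates only the singularities already present there.

For the SNC locus of a pair such a resolution was found by Szab\'o \cite{Szabo}; see also Koll\'ar \cite{Kollar-semi} and Bierstone--Milman \cite{BM-except}. For normal crossings which are not simple, the pinch point shows that it does not exist \cite{Kollar-semi}. In that case one has to admit stacks or further singularities, as in the recent papers of Belotto da Silva--Bierstone \cite{BB}, W{\l}odarczyk \cite{W-nc} and Abramovich--Temkin \cite{AT}.

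For strict toroidal embeddings in the sense of \cite{KKMS} the problem was solved by W{\l}odarczyk in \cite{W}. The purpose of this paper is to give a short proof of his main theorem, in the following form.

\begin{theorem}\label{main}
Let $X$ be a variety over a field $K$ of characteristic zero. Let $V\subset X$ be a dense open subset with a divisor $D$ such that $(V,D)$ is a strict toroidal embedding\footnote{Definition \ref{chart}} and $D$ has locally ordered components.\footnote{Definition \ref{triple}} Then there is a projective birational morphism $f\colon Y\to X$ with the following properties.
\begin{enumerate}
\item $f$ is a composition of blow-ups with centers disjoint from $V$. In particular it does not change $V$.
\item If $D_Y$ is the closure of $D$ in $Y$, then $(Y,D_Y)$ is a strict toroidal embedding, and each of its strata meets $V$. Thus it has the same singularities as $(V,D)$.
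\item The complement $Y\setminus V$ and the exceptional locus of $f$ are divisors having SNC with $D_Y$.
\item Up to blow-ups with empty centers, the sequence of blow-ups commutes with field extensions and with the smooth morphisms which respect $V$, $D$ and the order.
\item An action of an algebraic group on $X$ which preserves $V$ and each component of $D$ lifts to $Y$.
\end{enumerate}
\end{theorem}

In the language of \cite{W}, condition (2) says that $(Y,D_Y)$ is the saturation of $(V,D)$. Theorem \ref{main} contains \cite[Theorems 1.0.2, 2.1.25 and 2.2.11]{W}. Those statements assume in addition that the toroidal structure of $V$ comes from a logarithmic, locally toric or toroidal structure on all of $X$, or else that $(V,D)$ is \emph{extendable}, which means that it carries a compatible system of local Cartier divisors. Functoriality is asserted there for morphisms which respect the extra structure. We use no such structure. The paper \cite{W} also has resolution theorems for locally toric and locally binomial varieties in arbitrary characteristic. We do not use them, and we make no claim in positive characteristic.

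The proof in \cite{W} begins with the logarithmic desingularization of Abramovich--Temkin--W{\l}odarczyk \cite{ATW}, which produces a locally toric variety. The unwanted singularities are then removed by a relative subdivision algorithm for conical complexes, and this algorithm is transferred to locally toric varieties by the theory of stratified toroidal varieties \cite{W-toroidal}. Our only substantial input is the classical Theorem \ref{hironaka}. The argument has three parts.

First, let $S$ be a closed stratum of $V$ whose closure $Z$ is smooth, with SNC boundary given locally by $e=0$. Near $S$ the toroidal structure is defined by monomials $x^m$. We write down one blow-up, centered on $Z\setminus S$, after which the rescaled monomials $x^m/e^{n|m|}$ are regular and generate the ideal of $Z$. By a dimension count the new variety is then toroidal along $Z$, with the same cone as along $S$.

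Second, we treat the strata in $D$ in order of increasing dimension, and resolve their closures by induction on the dimension of $X$. What remains lies outside the closure of $D$ and is handled by Hironaka's theorem.

Third, these constructions are functorial when $n$ and the other parameters are fixed, but the values which work depend on $X$. Noetherian induction removes this dependence: at the generic points of the unresolved locus we use the first values which work there.

Several of the ideas come from earlier work. Repeated dilatation along a section is N\'eron's smoothening process \cite{Neron}, \cite[Chapter 3]{BLR}, and the dimension count is Kato's criterion of logarithmic regularity \cite{Kato}. Koll\'ar \cite{Kollar-semi} derived Szab\'o's theorem from the classical results by resolving inside a subvariety and repeating the blow-ups on the ambient variety. Closures of strata are treated one after another in \cite{BBR} and \cite{BB}. Induction on the unresolved locus, with centers extended by schematic closure, is the localization method of Temkin \cite{Temkin08}, \cite{Temkin12}. The points which appear to be new are the center constructed in Section \ref{s:stratum} and the use of localization to eliminate parameters.

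Section \ref{s:main} reduces Theorem \ref{main} to a version with parameters and derives the compactification theorem. Section \ref{s:toroidal} collects the facts about charts which are needed. The blow-up along a stratum is studied in Section \ref{s:stratum}, and the version with parameters is proved in Section \ref{s:induction}. Section \ref{s:comparison} compares the two methods.

\section{Main results}\label{s:main}

\subsection{Partial resolutions}

\subsubsection{Conventions}\label{conventions}
All fields have characteristic zero. A \emph{variety} is a reduced separated scheme of finite type and of pure dimension over a field. Reduced divisors are identified with their supports. The center of a blow-up may be any nowhere dense closed subscheme.

A \emph{base change} is a morphism of varieties $X'\to X$ composed of a smooth morphism $X'\to X_{K'}$ and the projection $X_{K'}\to X$, where $K'/K$ is a field extension. It is flat with geometrically regular fibers. Hence pull-back by it preserves reducedness, normality and regularity. It also commutes with schematic closures, with direct images of quasi-coherent sheaves under open immersions, with duals of coherent sheaves, and with images of closed sets under proper morphisms.

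A sequence of blow-ups of an open subset of $Y$ can be \emph{extended by closure} to $Y$: at each step one blows up the schematic closure of the given center. This commutes with base change. If the given centers lie over a closed subset of $Y$, then so do their closures.

\subsubsection{Charts}
A \emph{toric monoid} $P$ is the monoid of lattice points of a strictly convex rational polyhedral cone of maximal dimension. We write $X_P=\Spec K[P]$, and denote by $D_P$ the complement of the torus and by $0\in X_P$ the fixed point. Note that $X_P\times\bA^s=X_{P\times\NN^s}$.

\begin{definition}\label{chart}
Let $D$ and $E_\bullet=(E_1,\dots,E_k)$ be closed subsets of a variety $U$. A \emph{chart} of $(U,D;E_\bullet)$ is a smooth morphism
$$\varphi\colon\Omega\to X_P\times\bA^s$$
from an open subset $\Omega\subset U$ such that $D\cap\Omega=\varphi^{-1}(D_P\times\bA^s)$, some $s$ members of $E_\bullet$ are cut out on $\Omega$ by the $s$ coordinates of $\bA^s$, one by each, and the other members miss $\Omega$. The chart is \emph{centered} at $x$ if $\varphi(x)=(0,0)$.

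The pair $(U,D)$ is a \emph{strict toroidal embedding} if it is covered by charts, with $E_\bullet$ the empty list. If $(U,D;E_\bullet)$ is covered by charts, then $\bigcup E_i$ is a divisor \emph{having SNC with} $D$.
\end{definition}

A smooth morphism to $X_P\times \bA^s$ factors locally through an \'etale morphism to the product of $X_P\times \bA^s$ with a torus. So these are the usual strict toroidal embeddings, and $\bigcup E_i$ is locally defined by a part of a free coordinate system, as required in \cite{W}.

\begin{definition}\label{triple}
Following \cite{W}, we say that $D$ has \emph{locally ordered components} if its irreducible components carry a partial order in which any two intersecting components are comparable.

A \emph{triple} $(X,V,D)$ consists of a variety $X$, a dense open subset $V$, and a strict toroidal embedding $(V,D)$ with locally ordered components. A \emph{morphism of triples} $(X',V',D')\to(X,V,D)$ is a base change $g\colon X'\to X$ such that $V'=g^{-1}(V)$, $D'=g^{-1}(D)$, and any two intersecting components of $D'$ are ordered in the same way as the components of $D$ which they dominate.
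\end{definition}

\begin{definition}\label{partial}
A \emph{partial resolution} $(Y,U,E_\bullet)$ of a triple $(X,V,D)$ consists of
\begin{enumerate}
\item a sequence of blow-ups $Y\to X$ with centers disjoint from $V$,
\item an open subset $U\subset Y$ containing $V$,
\item closed subsets $E_1,\dots,E_k$ of $U$ whose union is $U\setminus V$,
\end{enumerate}
such that $(U,D_Y\cap U;E_\bullet)$ is covered by charts. Here and below $D_Y$ is the closure of $D$ in $Y$. It is a \emph{resolution} if $U=Y$.

The \emph{derived triple} of $(Y,U,E_\bullet)$ is
$$\bigl(Y,\ U,\ (D_Y\cap U)\cup E_1\cup\dots\cup E_k\bigr).$$
The components of $D_Y$ come first, in their given order, then those of $E_1$, then those of $E_2$, and so on.
\end{definition}

Lemma \ref{compose} shows that this is a triple, and that a partial resolution of it is, in a natural way, a partial resolution of $(X,V,D)$.

\begin{definition}
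A \emph{procedure} $\Pi$ assigns a partial resolution to every triple, compatibly with morphisms of triples. This means that the blow-ups, the open set $U$ and the list $E_\bullet$ are all obtained by pull-back, where empty centers and empty members of lists are ignored. We say that $\Pi$ \emph{resolves} a triple if it assigns a resolution to it.
\end{definition}

The \emph{trivial procedure} takes $Y=X$ and $U=V$. In Section \ref{s:induction} we prove the following statement, in which the procedure is allowed to depend on the triple.

\begin{proposition}\label{parameters}
There is a sequence of procedures $\Pi_1,\Pi_2,\dots$ such that every triple is resolved by at least one of them.
\end{proposition}

\subsection{Functorial desingularization except for a toroidal subset}

\begin{theorem}\label{single}
There is a single procedure which resolves every triple.
\end{theorem}

\begin{proof}
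Fix a sequence as in Proposition \ref{parameters}. Given $(X,V,D)$, we start from the trivial partial resolution and repeat the following step.

Let $(Y,U,E_\bullet)$ be the current partial resolution and $\mathbf Y$ its derived triple. Let $C\subset X$ be the image of $Y\setminus U$. It is closed, and we stop if it is empty. For a generic point $z$ of $C$, let $\nu(z)$ be the least $i$ such that the open set of $\Pi_i(\mathbf Y)$ contains the whole fiber over $z$. Such an $i$ exists because some $\Pi_i$ resolves $\mathbf Y$. Let $\nu$ be the minimum of the numbers $\nu(z)$. Let $W$ be the union of the components of $C$ on which it is attained, and $X^\circ\subset X$ the complement of the remaining components.

Restrict $\Pi_\nu(\mathbf Y)$ to the part lying over $X^\circ$, and call the result $(Y^\circ,U^\circ,E^\circ_\bullet)$. Its centers and its divisors lie over $C\cap X^\circ\subset W$. Extend its blow-ups by closure to a sequence $Y^+\to Y$. Then $(Y^+,U\cup U^\circ,E^\circ_\bullet)$ is a partial resolution of $\mathbf Y$. By Lemma \ref{compose} it gives the next partial resolution of $(X,V,D)$.

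This step changes nothing over $X\setminus W$. The new set $C$ is contained in the old one and does not contain the generic points of $W$. Since $X$ is Noetherian, the process ends with a resolution.

Let $g\colon(X',V',D')\to(X,V,D)$ be a morphism, and suppose that the current partial resolution of $X'$ is the pull-back of that of $X$. Then $C'=g^{-1}(C)$. By flatness, the generic points of $C'$ lie over generic points of $C$, and the preimage of a component of $C$ is the union of the components of $C'$ which dominate it. Moreover $\nu(z')=\nu(g(z'))$, since each $\Pi_i$ is a procedure. If $g^{-1}(W)$ is empty, the step for $X$ pulls back to a step which changes nothing. Otherwise the two minima agree, and the step for $X$ pulls back to the step for $X'$. By induction on the number of steps, we have defined a procedure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\colon Y\to X$, with the list $E_\bullet$, be the resolution given by Theorem \ref{single}. Every stratum of $(Y,D_Y)$ meets $V$ by \ref{strata}. So (1), (2), (4) and the assertion on $Y\setminus V$ in (3) hold.

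To make the exceptional locus a divisor, let $X_0\subset X$ be the largest open set over which $f$ is an isomorphism, and put $U_0=f^{-1}(X_0)$. By flat descent $X_0$ commutes with base change. Apply Theorem \ref{single} to the derived triple of $(Y,U_0,E_\bullet\cap U_0)$. By Lemma \ref{compose} we obtain a functorial resolution $Y'\to X$ for which $Y'\setminus U_0$ is a union of members of the list. If $Y'\to X$ is an isomorphism over an open set, then $f$ has a section over that set, and so is an isomorphism there. Thus $Y'\setminus U_0$ is the exceptional locus, and we replace $Y$ by $Y'$.

In (5), the action and the projection $G\times X\to X$ are morphisms from one and the same triple $(G\times X,G\times V,G\times D)$. By (4) the two pull-backs of $Y$ coincide, which gives a morphism $G\times Y\to Y$. It is an action, since it restricts to one on the dense open set $V$.
\end{proof}

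\subsection{Toroidal compactifications}

For extendable embeddings the next statement is part of \cite[Theorem 2.2.14]{W}.

\begin{corollary}
Every strict toroidal embedding $(V,D)$ in characteristic zero is an open subset of a complete strict toroidal embedding $(Y,D_Y)$, all of whose strata meet $V$, such that $Y\setminus V$ is a divisor having SNC with $D_Y$. If $V$ is quasi-projective, then $Y$ can be chosen projective.
\end{corollary}

\begin{proof}
Order the components of $D$ arbitrarily, and apply Theorem \ref{main} to a Nagata completion of $V$, or to a projective closure.
\end{proof}

\section{Toroidal embeddings}\label{s:toroidal}

\subsection{Strata and their types}

\subsubsection{Strata}\label{strata}
We recall some standard facts; see \cite{KKMS}. Suppose that $(U,D;E_\bullet)$ is covered by charts. Near any orbit, $X_P$ is the product of some $X_{P'}$ with a torus. Hence a chart can be centered at any point $x$ of its domain, by shrinking the domain and dropping the torus and the coordinates which do not vanish at $x$.

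Let $\varphi$ be centered at $x$. The components of $D_P$ are normal, so their preimages are normal, and near $x$ these preimages are exactly the components of $D$ through $x$. In particular the components of $D$ are normal. The \emph{stratum} of $(U,D)$ through $x$ is given near $x$ by $\varphi^{-1}(0\times\bA^s)$. It is smooth and irreducible of codimension $\rank P$, and the same components of $D$ pass through all its points. The $E_i$ cut out an SNC divisor on it, so that $U\setminus\bigcup E_i$ is dense in every stratum. There are finitely many strata, and those of codimension greater than a given number form a closed set.

\subsubsection{Types}
Assume that $D$ has locally ordered components, and let $D_1<\dots<D_r$ be those through $x$. For $m\in\mathbb Z^r$ put $D(m)=\sum m_iD_i$. The \emph{type} of $x$ is the monoid
$$P_x=\{m\in\NN^r\mid D(m)\text{ is Cartier at }x\}.$$
A toric divisor on $X_P$ is Cartier at $0$ exactly when it is the divisor of a monomial, and an ideal is principal exactly when it is so after a flat local extension. Therefore a chart centered at $x$ identifies $P$ with $P_x$, in such a way that the monomial $m$ pulls back to an equation of $D(m)$. It follows that the type is constant on strata and is preserved by morphisms of triples.

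\subsection{Composition of partial resolutions}

\begin{lemma}\label{compose}
Let $(Y,U,E_\bullet)$ be a partial resolution of $(X,V,D)$. Then its derived triple is a triple. If $(Y',U',E'_\bullet)$ is a partial resolution of the derived triple, then $Y'$ and $U'$, with the list $(\ov{E}_\bullet,E'_\bullet)$, form a partial resolution of $(X,V,D)$. Here the closures $\ov E_i$ are taken in $U'$.
\end{lemma}

\begin{proof}
The derived pair is strict toroidal because $X_P\times\bA^s=X_{P\times\NN^s}$. The components of $D_Y$ through a point of $U$ contain the stratum of that point. They therefore meet in $V$ and are totally ordered. Each $E_i$ has at most one component through the point. This proves the first assertion.

Let $\Delta$ be the closure in $U'$ of the divisor of the derived triple, and let $\varphi\colon\Omega\to X_Q\times\bA^t$ be a chart of $(U',\Delta;E'_\bullet)$ centered at a given point $y$. The stratum of $(U',\Delta)$ through $y$ contains a point $v\in U$, so $Q$ is the type of $v$ with respect to $\Delta$. A chart of $(U,D_Y\cap U;E_\bullet)$ centered at $v$ shows that $Q=P\times\NN^s$. Here $P$ corresponds to the components of $D_Y$, and the last $s$ coordinates correspond to components of $s$ different sets $E_i$. Thus $X_Q\times\bA^t=X_P\times\bA^{s+t}$, and near $y$ the morphism $\varphi$ is a chart of the required kind.
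\end{proof}

\subsection{Recognizing charts}

The following criterion is due to Kato \cite{Kato}.

\begin{lemma}\label{kato}
Let $\varphi\colon Y\to X_P$ be a morphism of varieties with $\varphi(y)=0$. Suppose that the scheme $\varphi^{-1}(0)$ is regular at $y$, of codimension $\rank P$ in $Y$. Then $\varphi$ is smooth at $y$.
\end{lemma}

\begin{proof}
Lift regular parameters of the fiber to $t_1,\dots,t_d\in\cO_{Y,y}$, and choose a coefficient field $\kappa\supset K$ of $\widehat\cO_{Y,y}$. The homomorphism $\kappa[[P]][[t_1,\dots,t_d]]\to\widehat\cO_{Y,y}$ is surjective. Its source is a domain of dimension $\rank P+d=\dim\cO_{Y,y}$, so it is an isomorphism. Hence $\varphi$ is flat at $y$, and its fiber is smooth there.
\end{proof}

\begin{lemma}\label{locus}
Let $(X,V,D)$ be a triple, $Y\to X$ a sequence of blow-ups with centers disjoint from $V$, and $E_\bullet$ a list of closed subsets of $Y\setminus V$. Let $U$ be the set of points near which $Y\setminus V=\bigcup E_i$ and $(Y,D_Y;E_\bullet)$ has a chart. Then $(Y,U,E_\bullet\cap U)$ is a partial resolution, and the formation of $U$ commutes with morphisms of triples.
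\end{lemma}

We call it the partial resolution \emph{determined by} $Y$ and $E_\bullet$.

\begin{proof}
The first assertion is clear. Let $g\colon Y'\to Y$ be induced by a morphism of triples. Charts pull back to charts, so $g^{-1}(U)\subset U'$. Conversely, let $y'\in U'$ and $y=g(y')$, and let $\varphi'$ be a chart centered at $y'$, with target $X_P\times\bA^s$. Since $\cO_{Y,y}\to\cO_{Y',y'}$ is faithfully flat, $Y$ is normal at $y$, and $Y\setminus V=\bigcup E_i$ near $y$.

Each of the components $D'_1,\dots,D'_r$ of $D_{Y'}$ through $y'$ dominates a component of $D_Y$ through $y$, and all of the latter occur. No two of them dominate the same component $C$. Indeed, they all contain a point $v'\in V'$ of the stratum through $y'$. As $C$ is normal at $g(v')\in V$, its preimage is normal at $v'$, and so has only one component there. Thus the components of $D_Y$ through $y$ can be numbered so that $g^{-1}(D_i)=D'_i$ near $y'$.

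By faithful flatness, the divisors $D(m)$ for $m\in P^\gp$ and the sets $E_i$ through $y$ are Cartier divisors at $y$. Choose equations for them, multiplicatively in $m$, by choosing them on a basis of $P^\gp$. They define a morphism $\varphi$ from a neighborhood of $y$ to $X_{P\times\NN^s}$. The monomials of $\varphi\circ g$ and of $\varphi'$ differ by units, so the fiber of $\varphi$ over the origin pulls back to that of $\varphi'$. It is therefore regular at $y$, of codimension $\rank P+s$. By Lemma \ref{kato}, $\varphi$ is a chart near $y$.
\end{proof}

\section{Extension of the toroidal structure along a stratum}\label{s:stratum}

\subsection{The center}

\subsubsection{The setting}\label{setting}
Let $U$ be a dense open subset of a variety $Y$. Suppose that $(U,D;E_\bullet)$ is covered by charts and that $D$ has locally ordered components. Let $S$ be a closed subset of $U$ which is a union of strata of $(U,D)$, all of the same type $P\ne0$. Let $Z$ be the closure of $S$ in $Y$, and $j\colon S\to Z$ the inclusion. We assume that
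$$B:=Z\setminus S=B_1\cup\dots\cup B_l,$$
and that $(Z,\emptyset;\ov{E_\bullet\cap S},B_\bullet)$ is covered by charts. In other words, $Z$ is smooth, and the $\ov{E_i\cap S}$ and the $B_i$ are smooth divisors whose sum is a reduced SNC divisor.

For $m\in P^\gp\subset\mathbb Z^r$ let the degree $|m|$ be the sum of the coordinates. For each type $P$ we fix, once and for all, an integer $N$ such that $P$ is generated by elements of degree less than $N$. We also fix a basis $\mu_1,\dots,\mu_\rho$ of $P^\gp$ contained in $P$. To find one, extend a primitive interior vector $\mu_1$ to a basis and add large multiples of $\mu_1$ to the other vectors.

\subsubsection{Initial forms}
For $m\in P^\gp$ we have the invertible sheaf $\cL_m=\cO(-D(m))|_S$ on $S$, and $\cL_m\otimes\cL_{m'}=\cL_{m+m'}$. For $a\ge0$ let $\cF_a\subset\cO_U$ be the ideal which is trivial off $S$ and is generated near $S$ by the equations of the divisors $D(m)$ with $m\in P$, $|m|\ge a$. Since charts are smooth, $\cF_1$ is the ideal of $S$, and
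$$\cF_a/\cF_{a+1}=\bigoplus_{m\in P,\ |m|=a}\cL_m.$$
A local function $\xi$ on $Y$ has \emph{order $\ge a$} if its restriction to $U$ lies in $\cF_a$. Such functions form a coherent ideal. Each of them has an \emph{initial form} $\inn_a(\xi)$, which is a section of $\bigoplus_{|m|=a}j_*\cL_m$.

\subsubsection{Extension of the sheaves $\cL_m$}
For $m\in P$ let $\cG_m\subset j_*\cL_m$ be the sheaf of those initial forms $\inn_{|m|}(\xi)$ which lie in the summand $j_*\cL_m$. It is a coherent torsion-free $\cO_Z$-module extending $\cL_m$. As $Z$ is smooth, its double dual is invertible. Given an integer $c\ge0$, for $m=\sum b_i\mu_i$ we put
$$\ov\cL_m=\Bigl(\bigotimes_i(\cG_{\mu_i}^{\vee\vee})^{\otimes b_i}\Bigr)\bigl(-c|m|B\bigr)\ \subset\ j_*\cL_m.$$
These are invertible extensions of the $\cL_m$ to $Z$, and $\ov\cL_m\otimes\ov\cL_{m'}=\ov\cL_{m+m'}$. Two coherent subsheaves of $j_*\cL_m$ which agree on $S$ differ by poles of bounded order along $B$. Hence for all large $c$
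\begin{equation}\label{large-c}
\ov\cL_m\subset\cG_m\qquad\text{whenever } m\in P,\ 0<|m|<N.
\end{equation}

\begin{definition}
Let $\cI_a\subset\cO_Y$ be the coherent ideal of the functions $\xi$ of order $\ge a$ with $\inn_a(\xi)\in\bigoplus_{|m|=a}\ov\cL_m$. Let $\cI_B\subset\cO_Y$ be the ideal of $B$. For $n\ge1$ put
$$\cJ(c,n)=\sum_{a=0}^N\cI_a\cdot\cI_B^{\,n(N-a)}.$$
\end{definition}

We have $\cI_a|_U=\cF_a$ and $\cI_0=\cO_Y$. In particular $\cJ(c,n)$ is trivial off $B$, so its blow-up does not change $U$. For fixed $c$ and $n$, it follows from \ref{conventions} that $\cJ(c,n)$ commutes with base changes which respect the data of \ref{setting}.

\subsection{The blow-up}

\begin{proposition}\label{key}
Suppose that $c$ satisfies \eqref{large-c} and that $n$ is sufficiently large. Let $Y'\to Y$ be the blow-up of $\cJ(c,n)$. Denote by $B'_i$ the preimage of $B_i$, and by $Z'$, $\ov D$, $\ov E_i$ the closures of $S$, $D$, $E_i$ in $Y'$. Then near every point of $Z'$ we have $Y'\setminus U=\bigcup B'_i$, and $(Y',\ov D;\ov E_\bullet,B'_\bullet)$ has a chart.
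\end{proposition}

\begin{proof}
{\bf Step 1. Choices independent of $n$.}
Cover $Z$ by finitely many affine open subsets $\Spec R\subset Y$ such that $Z\cap\Spec R=\Spec R/\fp$ is irreducible, the sheaves $\ov\cL_{\mu_i}$ are trivial on it, and it carries a chart
$$(\bar w_1,\dots,\bar w_s,\bar u_1,\dots,\bar u_t)\colon\ \Spec R/\fp\to\bA^{s+t}.$$
Here the $\bar w_i$ cut out members of $\ov{E_\bullet\cap S}$, and the $\bar u_i$ cut out members of $B_\bullet$. It suffices to treat one such $R$, for all large $n$. Lift $\bar u_i$ to $u_i\in R$ and put $e=u_1\cdots u_t$. The ideal of $B$ is $\fp+(e)$, and $S_0:=S\cap\Spec R$ is the closed subset of $\Spec R[1/e]$ defined by $\fp$.

The spectra of the rings
$$A=R[1/e][1/(1+h)],\qquad h\in\fp R[1/e],$$
form a basis of open neighborhoods of $S_0$. We choose $h$ so that $\Spec A$ is an irreducible open subset of $U$ with the following properties.
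\begin{enumerate}[(a)]
\item It meets only those components of $D$ which contain $S_0$.
\item There is a multiplicative map $m\mapsto x^m$ from $P$ to $A$, such that $x^m$ is an equation of $D(m)$ whose image in $\cL_m$ is a generator of $\ov\cL_m$ over $R/\fp$.
\item For every $a$, the ideal $F_a\subset A$ of sections of $\cF_a$ is generated by the $x^m$ with $|m|\ge a$.
\item The $\bar w_i$ lift to equations $w_i\in A$ of the corresponding members of $E_\bullet$, and the other members miss $\Spec A$.
\end{enumerate}
For (b), take an affine neighborhood of $S_0$ on which the $D(\mu_i)$ are Cartier, and lift a generator of $\ov\cL_{\mu_i}$ to a section of $\cO(-D(\mu_i))$. The lift generates this sheaf near $S_0$. Now extend multiplicatively to $P^\gp$. For $m\in P$ the function $x^m$ is regular, since its divisor is effective. The $w_i$ are obtained by lifting in the same way. Condition (c) holds as soon as the common zero set of the $x^m$, $m\neq0$, is $S_0$. This and the remaining conditions are achieved by shrinking.

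Write $I_a\subset R$ for the sections of $\cI_a$, so that $I_aA=F_a$. The ideals $I_1$ and $\fp$ agree off $B$, so $I_1R[1/e]=\fp R[1/e]$.

\smallskip
{\bf Step 2. A neighborhood of $Z'$.}
The open subset of the blow-up of $\Spec R$ on which $e^{nN}$ generates $\cJ(c,n)$ is the spectrum of
$$R_n=R\bigl[\,\fp/e,\ I_1/e^{n},\ I_2/e^{2n},\ \dots,\ I_N/e^{Nn}\,\bigr]\ \subset\ R[1/e].$$
The restriction of $\cJ(c,n)$ to $Z$ is generated by $e^{nN}$. Hence $Z'\to Z$ is an isomorphism, and over $\Spec R$ the variety $Z'$ lies in $\Spec R_n$. Its ideal is generated by the displayed fractions, because they vanish on $S_0$ and the quotient of $R_n$ by them is a quotient of $R/\fp$.

For $n\gg0$ we have $h\in I_1/e^n$. Then $A_n=R_n[1/(1+h)]$ is the ring of an open neighborhood of $Z'$ in $\Spec R_n$. It satisfies $A_n\subset A$ and $A_n[1/e]=A$. Let $\fp_n\subset A_n$ be the ideal of $Z'$. Every element of $A$ is a fraction with numerator in $R$ and denominator a product of powers of $e$ and $1+h$. Therefore
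\begin{equation}\label{absorb}
\text{for each fixed }\gamma\in A\text{ we have }e^n\gamma\in A_n\text{ for all }n\gg0.
\end{equation}
We shall apply \eqref{absorb} to finitely many elements $\gamma$, none of which depends on $n$. Put
$$\tilde x^m=x^m/e^{n|m|}\qquad(m\in P).$$

\smallskip
{\bf Step 3. The $\tilde x^m$ with $m\ne0$ belong to $\fp_n$.}
By multiplicativity we may assume that $a=|m|<N$. By \eqref{large-c} there is $\xi\in I_a$ with the same initial form as $x^m$. Then $x^m-\xi\in F_{a+1}=I_{a+1}A$, so $x^m=\xi+\sum\gamma_i\xi_i$ with $\gamma_i\in A$ and $\xi_i\in I_{a+1}$. By \eqref{absorb},
$$\tilde x^m=\frac{\xi}{e^{na}}+\sum(e^n\gamma_i)\,\frac{\xi_i}{e^{n(a+1)}}\ \in\ \fp_n.$$

\smallskip
{\bf Step 4. They generate $\fp_n$.}
Let $\fq_n\subset\fp_n$ be the ideal of $A_n$ which they generate. Let $\xi$ be one of finitely many generators of $I_a$, where $1\le a\le N$. By the definition of $\cI_a$, together with (b) and (c), there is a finite expression
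$$\xi=\sum_{|m|=a}r_mx^m+\sum_{|m|>a}\gamma_mx^m,\qquad r_m\in R,\ \gamma_m\in A.$$
By \eqref{absorb},
$$\frac{\xi}{e^{na}}=\sum_{|m|=a}r_m\tilde x^m+\sum_{|m|>a}\bigl(e^{n(|m|-a)}\gamma_m\bigr)\tilde x^m\ \in\ \fq_n.$$
Similarly, any fixed element of $\fp A=F_1$ can be written as
$$\sum_{m\ne0}\gamma_mx^m=\sum_{m\ne0}\bigl(e^{n|m|}\gamma_m\bigr)\tilde x^m,$$
and so lies in $\fq_n$ for $n\gg0$. Applied to generators of the $R$-module $\fp/e$, this completes the proof that $\fq_n=\fp_n$. Applied to the difference between $w_i$ and a lift of $\bar w_i$ to $R$, it shows that $w_i\in A_n$.

\smallskip
{\bf Step 5. The chart.}
By Steps 3 and 4, the $\tilde x^m$ define a morphism $\tilde x\colon\Spec A_n\to X_P$ whose scheme-theoretic fiber over $0$ is $\Spec R/\fp$. This fiber is smooth. It is the closure of $S_0$, so it has codimension $\rank P$. By Lemma \ref{kato}, $\tilde x$ is smooth along it. The functions $(w,u)$ restrict to a smooth morphism from the fiber to $\bA^{s+t}$. By the fiberwise criterion,
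$$\varphi=(\tilde x,w,u)\colon\ \Spec A_n\to X_P\times\bA^{s+t}$$
is smooth on a neighborhood $\Omega$ of the fiber.

Since $\fp\subset eA_n$, the preimage of the member of $B_\bullet$ with ideal $\fp+(u_i)$ is $\{u_i=0\}$. Thus $\{e=0\}=\bigcup B'_i$ on $\Omega$, and this set misses $U$. Its complement lies in $\Spec A\subset U$. Hence $\Omega\cap U=\Omega\cap\{e\ne0\}$. On this open set, by (a), (b) and (d), the divisor $D$ is $\tilde x^{-1}(D_P)$, and the members of $E_\bullet$ are the sets $\{w_i=0\}$ or are empty. Because $\varphi$ is smooth, neither $\tilde x^{-1}(D_P)$ nor $\{w_i=0\}$ has a component in $\Omega$ contained in $\{e=0\}$. These divisors therefore coincide on $\Omega$ with $\ov D$ and with the corresponding members of $\ov E_\bullet$. So $\varphi|_\Omega$ is a chart.
\end{proof}

\begin{example}
Let $Y=\Spec K[x,y,z]$ and $U=\{z\ne0\}$, and let $D\subset U$ be given by $x(x-yz)=0$. Then $Z$ is the $z$-axis, $B$ is the origin, and the closures of the two components of $D$ are tangent at $B$. Here $P=\NN^2$. With the standard basis, $N=2$ and $c=0$, we get
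$$I_1=(x,yz,y^2),\qquad I_2=(x,yz)^2+(x,y)^3.$$
For $n\ge3$ the ring $R_n$ is the polynomial ring in $x/z^n$, $(x-yz)/z^n$ and $z$. The two components and the new boundary divisor have become the three coordinate planes.
\end{example}

\section{Desingularization by induction on the strata}\label{s:induction}

We describe two operations which turn procedures into new procedures. Each is defined on all triples, whether or not it improves them. The results are again procedures, because every choice made below commutes with morphisms of triples, by \ref{conventions} and Lemma \ref{locus}.

\subsection{The strata contained in the divisor}

\subsubsection{The first operation}\label{first}
Let $\Pi$ and $\Pi'$ be procedures, $P\ne0$ a type, and $c\ge0$, $n\ge1$ integers. Given a triple, let $(Y,U,E_\bullet)$ be the partial resolution which $\Pi$ assigns to it. Let $S$ be the union of the strata of $(U,D_Y\cap U)$ of type $P$. Let $T$ be the closure in $Y$ of the union of the strata of codimension greater than $\rank P$. Then $S$ is a closed subset of $U\setminus T$. Let $Z$ be its closure in $Y\setminus T$. By \ref{strata}, $(Z,S,E_\bullet\cap S)$ is a partial resolution of $(Z,S\cap V,\emptyset)$, with no blow-ups. Denote its derived triple by $\mathbf Z$.

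Let $(Z_1,S_1,B_\bullet)=\Pi'(\mathbf Z)$. Blow up the centers of $Z_1\to Z$ in the ambient variety $Y\setminus T$. This gives a variety $Y_1$ which contains $Z_1$ as the strict transform of $Z$. Remove from $Y_1$ the closed set $Z_1\setminus S_1$. In what remains the closure of $S$ is $S_1$, and $(S_1,\emptyset;\ov{E_\bullet\cap S},B_\bullet)$ is covered by charts, by Lemma \ref{compose}. We are thus in the setting \ref{setting}, with the open set $U\setminus T$, and we blow up $\cJ(c,n)$.

Extend all these blow-ups by closure to a sequence $Y'\to Y$. Its centers lie over $Y\setminus U$. The new procedure assigns to the triple the partial resolution determined by $Y'$ and the following list: the closures of the $E_i$, and then the closures of the preimages $B'_i$ of the $B_i$. Its open set $U'$ contains $U$.

\begin{lemma}\label{step1}
Suppose that, for a given triple, $T\subset U$ and $\Pi'$ resolves $\mathbf Z$. Then for suitable $c$ and $n$ the set $U'$ contains the closure of $S$ in $Y'$.
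\end{lemma}

\begin{proof}
Over $T$ nothing has changed, and $T\subset U\subset U'$. Since $S_1=Z_1$, nothing was removed from $Y_1$. So Proposition \ref{key} applies to the whole closure of $S$ over $Y\setminus T$.
\end{proof}

\subsection{The open stratum}

We use the classical resolution theorem \cite{Hironaka} in the following functorial form.

\begin{theorem}\label{hironaka}
To every variety $W$ with a smooth dense open subset $W_0$ one can assign a sequence of blow-ups $W'\to W$ with centers disjoint from $W_0$, and a list $H_\bullet$ of smooth divisors on $W'$, such that $W'$ is smooth and $\sum H_i$ is a reduced SNC divisor with support $W'\setminus W_0$. Up to empty centers and empty divisors, the assignment commutes with smooth morphisms and field extensions.
\end{theorem}

This is functorial resolution of $W$, followed by functorial principalization of the reduced ideal $\cI$ of the complement of $W_0$, that is, by resolution of the marked ideal $(\cI,1)$ with empty boundary. The list $H_\bullet$ is the ordered exceptional divisor of the second stage. See \cite[Theorems 1.1 and 1.3]{BM} and \cite[Theorems 3.35, 3.36 and 3.69]{Kollar}.

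\subsubsection{The second operation}\label{second}
Let $\Pi$ be a procedure, and let $(Y,U,E_\bullet)$ be the partial resolution which it assigns to $(X,V,D)$. Apply Theorem \ref{hironaka} to $W=Y\setminus D_Y$ and $W_0=V\setminus D$, and extend the blow-ups by closure to a sequence $Y'\to Y$. Its centers lie over $Y\setminus V$. The new procedure assigns to $(X,V,D)$ the partial resolution determined by $Y'$ and the closures of the $H_i$.

\begin{lemma}\label{step2}
If $D_Y\subset U$, then this partial resolution is a resolution.
\end{lemma}

\begin{proof}
Over $Y\setminus D_Y$ this is Theorem \ref{hironaka}. The set $D_Y$ is covered by charts $\Omega\to X_P\times\bA^s$ of $(U,D_Y;E_\bullet)$. For such a chart, $V\cap\Omega$ is the preimage of the torus $\Gm^s\subset\bA^s$, and the projection $\Omega\setminus D_Y\to\bA^s$ is smooth. Let $M\to\bA^s$ be the sequence which Theorem \ref{hironaka} assigns to $(\bA^s,\Gm^s)$. By functoriality, our blow-ups and divisors over $\Omega\setminus D_Y$ are pulled back from those of $M$.

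The same is then true over all of $\Omega$. Indeed, blow-ups commute with the flat morphism $\Omega\to\bA^s$. The pull-back of a center or divisor $C$ is smooth over $X_P\times C$, so it is the schematic closure of its part lying over $X_P\setminus D_P$.

Thus the preimage of $\Omega$ in $Y'$ is smooth over $X_P\times M$. On it, $D_{Y'}$ is the preimage of $D_P\times M$, while the closures of the $H_i$ and the complement of $V$ come from the SNC boundary of $M$. Local coordinates on $M$ now give the required charts.
\end{proof}

\subsection{Proof of Proposition \ref{parameters}}

Consider all procedures obtained from the trivial one by finitely many applications of the operations \ref{first} and \ref{second}. There are countably many, since types are finitely generated submonoids of the $\NN^r$. We show by induction on $\dim X$ that one of them resolves a given triple $(X,V,D)$. If $\dim X=0$, then $V=X$, and the trivial procedure does.

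Let $P_1,\dots,P_q$ be the nonzero types which occur in $(V,D)$, listed by nonincreasing rank. We claim that for each $i\le q$ one of our procedures gives a partial resolution $(Y,U,E_\bullet)$ in which $U$ contains the closures in $Y$ of all strata of $V$ of types $P_1,\dots,P_i$. For $i=0$ take the trivial procedure.

Let $\Pi$ have this property for $i-1$, and consider \ref{first} with $P=P_i$. Since $V$ is dense in every stratum of $U$, the set $T$ is the union of the closures of the strata of $V$ of codimension greater than $\rank P_i$. So $T\subset U$. Also $\dim Z=\dim X-\rank P_i<\dim X$, so by induction one of our procedures $\Pi'$ resolves $\mathbf Z$. Choose $c$ and $n$ as in Lemma \ref{step1}. Then $U'$ contains the closures of the strata of type $P_i$. The closures treated earlier lie in $U$, over which nothing changes. This proves the claim.

For $i=q$ the claim says that $D_Y\subset U$. By Lemma \ref{step2}, the operation \ref{second} now gives a procedure which resolves $(X,V,D)$. \qed

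\section{Comparison with the logarithmic method}\label{s:comparison}

The method of \cite{W} first reaches a locally toric variety with whatever cones the logarithmic resolution produces, and afterwards removes the cones which do not occur on $V$. The first stage can be shortened by weighted toroidal blow-ups \cite{Quek}, and the principle of \cite{AT} gives short proofs that weighted resolution can preserve suitable classes of singularities. These methods end with a stack, however, so a second stage is still needed to return to varieties without changing $V$. In the proof above the chart along $Z'$ has target $X_P\times\bA^{s+t}$ from the outset, and no cone has to be subdivided. The blow-up of $\cJ(c,n)$ may create bad singularities away from $Z'$, but we never have to describe them: the later steps accept arbitrary singularities.

The order of the components serves to identify the monoids of all strata of one type, and hence to make the basis $\mu_1,\dots,\mu_\rho$ and the extensions $\ov\cL_m$ functorial. An example in \cite[Section 5]{W} shows that functoriality fails without such an order.

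What is lost is efficiency. The procedure of Theorem \ref{single} searches through an enumeration which is fixed once and for all, and we give no bounds for $c$ and $n$. For a variety which is already locally toric, the combinatorial algorithm of \cite{W} is more explicit, and it applies in every characteristic.

\end{document}
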